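\documentclass[a4paper]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\ov}{\overline}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
For a prime $q\equiv 7 \bmod 8$, put $K=\BQ(\sqrt{-q})$ and choose a prime $\fp$ of $K$ above $2$. Let $H_\infty$ be the compositum of the Hilbert class field of $K$ with the $\BZ_2$-extension of $K$ ramified only at $\fp$. We give a short proof of the known theorem that the $\fp$-ramified Iwasawa module $X(H_\infty)$ is finitely generated over $\BZ_2$. Minkowski's theorem and a count of zeros show that certain products of elliptic units are not $2$-adically close to squares, and the complex class number formula does the rest. The proof uses no $\fp$-adic $L$-function, no $\fp$-adic regulator and no algebraic independence theorem.
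\end{abstract}

\title[A short proof of $\mu=0$ for a non-cyclotomic $\BZ_2$-extension]{Elliptic units modulo squares and the vanishing of Iwasawa's $\mu$-invariant for a non-cyclotomic $\BZ_2$-extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $q\equiv 7\bmod 8$, and put $K=\BQ(\sqrt{-q})\subset\BC$. Its ring of integers, Hilbert class field and class number are denoted by $\CO$, $H$ and $h$. We have $\CO^\times=\{\pm1\}$, genus theory shows that $h$ is odd, and
$$
2\CO=\fp\fp^\ast,\qquad \fp\neq\fp^\ast.
$$
Let $K_\infty$ be the $\BZ_2$-extension of $K$ in which only $\fp$ ramifies. For a finite extension $J$ of $K$, put $J_\infty=JK_\infty$. For an algebraic extension $F$ of $K$, let $M(F)$ be its largest abelian pro-$2$ extension unramified away from $\fp$, and put
$$
X(F)=\Gal(M(F)/F).
$$
This paper gives a new proof of the main theorem of Choi, Kezuka and Li \cite[Theorem 1.1]{CKL}.

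\begin{thm}\label{thm1.1}
For every prime $q\equiv 7\bmod 8$, the $\BZ_2$-module $X(H_\infty)$ is finitely generated.
\end{thm}

\noindent Their applications to the weak $\fp$-adic Leopoldt conjecture and to Mordell--Weil groups rest on the following consequence, whose deduction we recall in \S5.

\begin{cor}\label{cor1.2}
If $[J:H]=2$, then the $\BZ_2$-module $X(J_\infty)$ is finitely generated.
\end{cor}

We work with one unit $u_n$ in each layer $H_n$ of $H_\infty/H$, a division value of the elliptic function
\begin{equation}\label{1.1}
\Theta(z,L)=\frac{\wp(3z,L)-\wp(2z,L)}{\wp(2z,L)-\wp(z,L)}.
\end{equation}
Consider a product of conjugates of $u_n$ under the Artin symbols of distinct ideals of small norm. It is the value, at a uniformizer above $\fp$, of a rational function of small degree whose reduction has a simple zero. Hence it is not close to a square (Lemma \ref{lem3.3}). The products we need run over subsets of $\Gal(H_\infty/K_\infty)$, whose non-trivial elements are not Artin symbols of ideals. However, Minkowski's theorem approximates a coset of this group well enough by symbols of ideals of small norm (Lemma \ref{lem3.2}). It follows that the conjugates of $u_n$ generate a subgroup of bounded index in the local units of $H_n$ modulo those of $H_{n-1}$. This single bound controls both the class number of $H_n$ and the quotient of its local units by its global units, and hence controls $X(H_n)$.

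For split primes $p\geq5$, the corresponding theorem is due to Gillard \cite{Gi} and, in class number one, to Schneps \cite{Sch}. Both adapt Sinnott's proof \cite{Si} of the Ferrero--Washington theorem. Besides \cite{CKL}, the prime $2$ is treated by Oukhaba and Vigui\'e \cite{OV} and by Cri\c{s}an and M\"uller \cite{CM}, who allow any abelian extension of an imaginary quadratic field; we do not recover that generality. These proofs have three stages. One constructs $\fp$-adic $L$-functions, computes their $\mu$-invariants by means of the $\Gamma$-transform, and compares analytic with algebraic invariants. The last stage uses a $\fp$-adic Kronecker limit formula and the formula of Coates and Wiles \cite{CW} involving the $\fp$-adic regulator. None of these tools is needed here, nor is it necessary to know beforehand that $X(H_\infty)$ is a torsion Iwasawa module. Beyond textbook number theory, we quote only the three classical facts listed at the start of \S2.

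Several ideas are borrowed. Detecting $\mu=0$ from the divisor of a reduced rational function comes from \cite{Si}, \cite{Gi} and \cite{Sch}. Replacing algebraic independence by a degree estimate at a finite level is in the spirit of the bounds of Rosenberg \cite{Ros} and Angl\`es \cite{An} for cyclotomic $\lambda$-invariants. Proposition \ref{prop2.2} is an easy relative form of Robert's index formulae \cite{Rob}, and the use of relative units to compare consecutive layers is familiar from work on Weber's class number problem, such as Horie's \cite{Ho}.

\medskip
\section{Construction of the elliptic units}

In this section we define $u_n$ and relate it to the class number of $H_n$. Since $h$ is odd and $\BZ_2^\times/\{\pm1\}\cong\BZ_2$, class field theory shows that the layer $H_n$ of degree $2^n$ over $H$ is the ray class field of $K$ modulo $\fp^{n+2}$, and that
$$
\Gal(H_\infty/K)=G\times\Gamma,\qquad G=\Gal(H_\infty/K_\infty)\cong\Gal(H/K),\qquad \Gamma=\Gal(H_\infty/H).
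$$
Here $\Gamma$ is the inertia group of $\fp$. For a fractional ideal $\fa$ prime to $\fp$, let $\sigma_\fa\in G\times\Gamma$ be its Artin symbol. Identify $K_\fp$ with $\BQ_2$. The map $\alpha\mapsto\sigma_{(\alpha)}$ extends to a continuous surjection $\BZ_2^\times\to\Gamma$, written $c\mapsto[c]$, which takes $1+2^{n+2}\BZ_2$ onto $\Gamma^{2^n}$. Put
$$
\gamma=[5],\qquad T=\gamma-1,
$$
so that $\gamma$ is a topological generator of $\Gamma$. Whenever $n\geq1$ is fixed, we write
$$
\ff=\fp^{n+2},\qquad \CG_n=\Gal(H_n/K),\qquad \tau=\gamma^{2^{n-1}},\qquad d=2^{n-1}h.
$$
Thus $\tau$ generates $\Gal(H_n/H_{n-1})$. Let $E_n$, $h_n$ and $\Reg_n$ be the unit group, class number and regulator of $H_n$. As $H_n/K$ is unramified outside $\fp$, the only roots of unity in $H_n$ are $\pm1$.

We use the following classical facts. If $A$ is an elliptic curve with complex multiplication by $\CO$, then $A_\fa$ denotes its $\fa$-torsion.

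\smallskip
\noindent\textbf{(A) Reduction} (Deuring; see \cite[Chapter 13]{La}, \cite[\S II.1]{dS}). For each finite place $w$ of $\ov K$, the curve $\BC/\ff$ has a Weierstrass model $A$ over $\ov K$ with good reduction at $w$. If $w\nmid\fp$, reduction is injective on $A_{\fp^\infty}$. If $w\mid\fp$, the reduction is ordinary, and $A_{\fp^\infty}$ is the torsion subgroup of the kernel of reduction.

\smallskip
\noindent\textbf{(B) Reciprocity} (see \cite[Chapter 10]{La}). Let $\wp^\ast(z,L)=g_2(L)g_3(L)\Delta(L)^{-1}\wp(z,L)$ be the Weber function. If $z\in\CO\setminus\ff$ and $\fa$ is an integral ideal prime to $\fp$, then $\wp^\ast(z,\ff)\in H_n$ and $\wp^\ast(z,\ff)^{\sigma_\fa}=\wp^\ast(z,\fa^{-1}\ff)$.

\smallskip
\noindent\textbf{(C) Kronecker's second limit formula} (see \cite[\S II.5.1]{dS}). Put $\theta(z,L)=\Delta(L)e^{-6z\eta(z,L)}\sigma(z,L)^{12}$, where $\sigma(z,L)$ is the Weierstrass function and $\eta(z,L)$ is the $\mathbb{R}$-linear quasi-period map. For integral $\fa$ prime to $\fp$, the number
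$$
\ell(\sigma_\fa)=\tfrac1{12}\log|\theta(1,\fa^{-1}\ff)|^2
$$
depends only on the image of $\sigma_\fa$ in $\CG_n$. For each character $\chi$ of $\CG_n$ of conductor $\ff$,
$$
L'(0,\chi)=-\sum_{\nu\in\CG_n}\chi(\nu)\ell(\nu).
$$
(The usual denominator $w_\ff$ equals $1$, because $-1\not\equiv1\bmod\ff$.)

\smallskip
Applying $\wp(a)-\wp(b)=-\sigma(a+b)\sigma(a-b)\sigma(a)^{-2}\sigma(b)^{-2}$ to \eqref{1.1} gives
\begin{equation}\label{2.1}
\Theta(z,L)=\frac{\sigma(5z,L)\,\sigma(z,L)^2}{\sigma(3z,L)^3},\qquad
\Theta(z,L)^{12}=\frac{\theta(5z,L)\,\theta(z,L)^2}{\theta(3z,L)^3}.
\end{equation}
The second identity follows from the first because $1+2=3$ and $5^2+2=3\cdot3^2$. Thus $\Theta(z,L)$ is an even elliptic function with value $5/27$ at $z=0$. Its zeros are the points of $\frac15L\setminus L$, all simple, and its poles are the points of $\frac13L\setminus L$. For $n\geq 1$, define
$$
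u_n=\Theta(1,\ff).
$$

\begin{lem}\label{lem2.1}
We have $u_n\in E_n$, and $u_n^{\sigma_\fa}=\Theta(1,\fa^{-1}\ff)$ for all integral $\fa$ prime to $\fp$.
\end{lem}

\begin{proof}
We may replace $\wp$ by $\wp^\ast$ in \eqref{1.1}, so (B) gives $u_n\in H_n$ and the formula for its conjugates. Let $w$ and $A$ be as in (A), and let $P\in A_\ff$ be the point $z=1$, of order $2^{n+2}$. Then
$$
u_n=\frac{x(3P)-x(2P)}{x(2P)-x(P)}.
$$
If $w\nmid\fp$, the reductions of $P$, $2P$, $3P$ are non-zero and distinct up to sign, so numerator and denominator are $w$-units. If $w\mid\fp$, these points lie in the formal group. The residue characteristic being $2$, we have $|x(2P)|_w>|x(P)|_w=|x(3P)|_w$, and again $|u_n|_w=1$.
\end{proof}

Let $C_n\subset E_n$ be the group generated by $E_{n-1}$ and the conjugates of $u_n$ over $K$.

\begin{prop}\label{prop2.2}
The index $[E_n:C_n]$ is finite, and $h_n$ divides $2h_{n-1}[E_n:C_n]$.
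\end{prop}

\begin{proof}
Put $\lambda(\nu)=\log|u_n^\nu|^2$ for $\nu\in\CG_n$. As $\theta$ is homogeneous of degree $0$ in $(z,L)$, Lemma \ref{lem2.1} and \eqref{2.1} give $\lambda(\nu)=\ell([5]\nu)+2\ell(\nu)-3\ell([3]\nu)$. In this proof, $\chi$ runs over the characters of $\CG_n$ with $\chi(\tau)=-1$. They have conductor $\ff$, so (C) gives
\begin{equation}\label{2.2}
\sum_{\nu\in\CG_n}\chi(\nu)\lambda(\nu)=-b_\chi L'(0,\chi),\qquad b_\chi=\ov\chi([5])+2-3\ov\chi([3]).
\end{equation}
Since $\chi([5])\neq1$, we have $|\ov\chi([5])+2|<3$. Hence $b=|\prod_\chi b_\chi|$ is a positive integer.

Let $\Sigma$ be a set of representatives for $\CG_n/\langle\tau\rangle$. Since $u_n^{1+\tau}\in E_{n-1}$, the group $C_n$ is generated modulo $\pm1$ by $d-1$ fundamental units of $H_{n-1}$ and the $d$ units $u_n^\rho$, $\rho\in\Sigma$. Let $\mathcal R$ be the regulator of these $2d-1$ units $\epsilon$. The square matrix formed by the rows $(\log|\epsilon^\nu|^2)_{\nu\in\CG_n}$ and the row $(1,\dots,1)$ has determinant $\pm2d\mathcal R$. For each $\nu\in\Sigma$, subtract column $\nu\tau$ from column $\nu$. The matrix becomes block triangular, and we obtain
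$$
2d\,\mathcal R=d\,\Reg_{n-1}\cdot\big|\det\big(\lambda(\rho\nu)-\lambda(\rho\nu\tau)\big)_{\rho,\nu\in\Sigma}\big|.
$$
Up to sign, the last determinant is that of multiplication by $\sum_{\nu\in\CG_n}\lambda(\nu)\nu$ on $\BC[\CG_n]/(1+\tau)$, and so is the product of the numbers \eqref{2.2}. The class number formula at $s=0$, for $H_n$ and $H_{n-1}$, now gives
$$
2\mathcal R=b\,\Reg_{n-1}\prod_\chi|L'(0,\chi)|=b\,\frac{h_n\Reg_n}{h_{n-1}}.
$$
Thus $\mathcal R\neq0$, so $\mathcal R=[E_n:C_n]\,\Reg_n$ and $2h_{n-1}[E_n:C_n]=bh_n$.
\end{proof}

\medskip
\section{Non-vanishing of the elliptic units modulo squares}

Let $U_n$ be the product of the groups of principal units of the completions $H_{n,v}$ with $v\mid\fp$. We map $E_n$ to $U_n$ by dividing in each completion by the appropriate root of unity of odd order. Put
$$
V_n=U_n/U_{n-1}.
$$
The $\BZ_2[\CG_n]$-modules $U_n$ and $V_n$ will be written additively, and $u_n$ also denotes its image in them. The following result is the heart of the proof.

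\begin{thm}\label{thm3.1}
There is an integer $m\geq1$ such that $Teu_n\notin T^{2^m}V_n$ for every $n>m$ and every non-zero idempotent $e$ of $\BZ_2[G]$.
\end{thm}

We need three lemmas, the first of which supplies $m$.

\begin{lem}\label{lem3.2}
Let $0<\varepsilon<1$. There are an integer $m\geq1$ and integral ideals $\fa_g$ $(g\in G)$ prime to $\fp$ such that $N\fa_g\leq\varepsilon2^m$ and $\sigma_{\fa_g}=g\gamma_g$, where the elements $\gamma_g\in\Gamma$ are all congruent modulo $\Gamma^{2^m}$.
\end{lem}

\begin{proof}
Choose integral ideals $\fb_1,\dots,\fb_h$ prime to $\fp$ representing the ideal classes, and let $[c_i]$, with $c_i\in\BZ_2^\times$, be the $\Gamma$-component of $\sigma_{\fb_i}$. For $r\geq1$, the vectors $(\alpha_i)\in\prod_i\fb_i^{-1}\subset\BC^h$ satisfying
\begin{equation}\label{3.1}
c_1\alpha_1\equiv\dots\equiv c_h\alpha_h \bmod 2^r\BZ_2
\end{equation}
form a sublattice of index at most $2^{r(h-1)}$. By Minkowski's theorem, it contains a non-zero vector with $|\alpha_i|^2N\fb_i\leq C2^{r(h-1)/h}$ for all $i$, where $C$ is independent of $r$. Take $r$ so large that this bound is at most $\varepsilon2^{r-2}$.

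Some $\alpha_i$ is non-zero. The integral ideal $\alpha_i\fb_i$ then has norm less than $2^{r-2}$, so $s=\ord_\fp(\alpha_i)<r-2$. By \eqref{3.1}, every $\alpha_j$ has $\fp$-order exactly $s$. Put $m=r-s-2$. The ideals $\alpha_i\fb_i\fp^{-s}$ are integral and prime to $\fp$, and have norm at most $\varepsilon2^m$. They represent all the ideal classes, so the $G$-components of their symbols run over $G$. The ratios of the $\Gamma$-components are the elements $[c_i\alpha_i/c_j\alpha_j]$, which lie in $[1+2^{m+2}\BZ_2]=\Gamma^{2^m}$ by \eqref{3.1}.
\end{proof}

Fix an embedding $\ov K\subset\ov\BQ_2$ inducing $\fp$, and let $\BQ_2^{\mathrm{ur}}$ be the maximal unramified extension of $\BQ_2$. Let $W_n$ be the ring of integers of $H_n\BQ_2^{\mathrm{ur}}$, with maximal ideal $\fm$ and residue field $k=\ov\BF_2$. Then $W_0$ is the ring of integers of $\BQ_2^{\mathrm{ur}}$, and $W_n/W_0$ is totally ramified with group $\Gamma/\Gamma^{2^n}$. For $n>m$ and any uniformizer $\pi$ of $W_n$, we have
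\begin{equation}\label{3.2}
W_n/\fm^{2^m}\cong k[Z]/(Z^{2^m}),\qquad \pi\mapsto Z.
\end{equation}
The squares in this ring form the $k$-subalgebra spanned by the even powers of $Z$.

\begin{lem}\label{lem3.3}
Let $n>m$, and let $\CS$ be a non-empty set of integral ideals prime to $\fp$ with $16\sum_{\fa\in\CS}N\fa<2^m$. Then $\prod_{\fa\in\CS}u_n^{\sigma_\fa}$ is not a square modulo $\fm^{2^m}$.
\end{lem}

\begin{proof}
Put $j=j(\ff)\in H$. Ordinary curves in characteristic $2$ have non-zero $j$-invariant, so $j\in W_0^\times$ by (A). Hence
$$
A:\ y^2+xy=x^3-\frac{36x+1}{j-1728},
$$
which has invariant $j$ and discriminant $j^2/(j-1728)^3$, is a model of $\BC/\ff$ over $H$ with good reduction over $W_0$. Let $P$ be the point $z=1$. It has order $2^{n+2}$ and lies in the formal group, which has height one. Its parameter $t=-x/y$ is a zero of the series $[2^{n+2}]_A(t)/[2^{n+1}]_A(t)\in W_0[[t]]$, which has constant term $2$ and Weierstrass degree $2^{n+1}$. Hence $\ord_2t(P)=2^{-n-1}$ and $\ord_2x(P)=-2^{-n}$. Since $x(P)\in H_n$ by (B), the element $\pi=1/x(P)$ is a uniformizer of $W_n$.

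By Lemma \ref{lem2.1}, the product in question is the value at $P$ of the even function
$$
f(z)=\prod_{\fa\in\CS}\Theta(z,\fa^{-1}\ff)
$$
on $A$. The factor indexed by $\fa$ has simple zeros at the $24N\fa$ points of $A_{5\fa}\setminus A_\fa$, and poles at the $8N\fa$ points of $A_{3\fa}\setminus A_\fa$. None of these points is killed by $2$. Let $\mathcal Q$ be a set of representatives modulo $\pm1$ for the zeros and poles of $f$, and put $a_Q=\ord_Q(f)$. Then $\#\mathcal Q<2^m$ and $\sum_{Q\in\mathcal Q}a_Q=0$. Comparing divisors and values at the origin gives
\begin{equation}\label{3.3}
f=(5/27)^{\#\CS}\prod_{Q\in\mathcal Q}\big(1-x(Q)/x\big)^{a_Q}.
\end{equation}
The set $\mathcal Q$ lies in $A_\fc$ for an ideal $\fc$ prime to $\fp$. By (A), reduction is injective on $A_\fc$, so inertia acts trivially on $A_\fc$. Thus the $x(Q)$ lie in $W_0$, and their residues $\ov{x(Q)}\in k$ are distinct.

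Take $\fa\in\CS$ of largest norm, and a point with annihilator exactly $5\fa$. If this point lies in $A_{5\fb}$ or $A_{3\fb}$ with $\fb\in\CS$, then $5\fa$ divides $5\fb$ or $3\fb$, which forces $\fb=\fa$. It is therefore a simple zero of $f$. Since $\sum a_Q=0$, at least two of the $a_Q$ are odd. At most one $\ov{x(Q)}$ vanishes, so
$$
\Phi(Z)=\prod_{a_Q\text{ odd}}\big(1-\ov{x(Q)}Z\big)\in k[Z]
$$
is non-constant and square-free. Hence $\Phi$ has a term of odd degree. As $\deg\Phi<2^m$, it is not a square in the ring \eqref{3.2}. By \eqref{3.3}, the image of $f(P)$ in that ring is $\Phi$ times the square of a unit.
\end{proof}

\begin{lem}\label{lem3.4}
Let $n>m$, and let $B$ be the group $(W_n/\fm^{2^m})^\times$ modulo squares. Then $T^{2^m}$ kills $B$, the group $\Gamma^{2^m}$ acts trivially on $B$, and $W_{n-1}^\times$ has trivial image in $B$.
\end{lem}

\begin{proof}
Since $k^\times$ has no element of order $2$, the group $\Gamma$ acts trivially on each $k$-line $\fm^i/\fm^{i+1}$, $i\geq0$. By induction on $i$, it follows that
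\begin{equation}\label{3.4}
a^{T^i}\in1+\fm^i\qquad(0\neq a\in W_n,\ i\geq1).
\end{equation}
This gives the first assertion, and also the second because $\gamma^{2^m}-1\equiv T^{2^m}\bmod2$. If $\pi$ is a uniformizer of $W_n$, then $\pi'=\pi^{1+\tau}$ is a uniformizer of $W_{n-1}$. As $1+\tau\equiv T^{2^{n-1}}\bmod2$ in $\BZ[\gamma]$, we see from \eqref{3.4} that $\pi'$ is a square modulo $\fm^{2^m}$. The squares in \eqref{3.2} form a $k$-algebra, so the same holds for every element of $W_{n-1}=W_0[\pi']$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3.1}]
Take $m$ and the $\fa_g$ from Lemma \ref{lem3.2} with $\varepsilon=1/(500h)$, and let $n>m$. Projection to the chosen prime above $\fp$ gives a $\Gamma$-homomorphism $\delta:U_n\to B$. We write $B$ additively. By Lemma \ref{lem3.4}, $\delta$ kills $2U_n+U_{n-1}+T^{2^m}U_n$, so it suffices to show that $\delta(Teu_n)\neq0$.

We have $e\equiv\sum_{g\in S}g\bmod2$ for a non-empty subset $S$ of $G$. The ideals $\fa_g$ and $5\fa_g$ with $g\in S$ are all distinct, and the set $\CS$ which they form satisfies
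$$
16\sum_{\fa\in\CS}N\fa\leq16\cdot26\,h\varepsilon\,2^m<2^m.
$$
All the $\gamma_g$ act on $B$ as $\gamma_1$ does. Hence Lemma \ref{lem3.3} gives
$$
0\neq\delta\Big(\sum_{\fa\in\CS}\sigma_\fa u_n\Big)=(1+\gamma)\sum_{g\in S}\gamma_g\,\delta(gu_n)=\gamma_1\,\delta(Teu_n),
$$
as required.
\end{proof}

\medskip
\section{Vanishing of the $\mu$-invariant}

We first turn Theorem \ref{thm3.1} into a bound for two indices. Keep its integer $m$, and put $c=h(2^m+1)$. The module $V_n$ is killed by $1+\tau$, so it is a module over
$$
R=\BZ_2[\CG_n]/(1+\tau)\cong\BZ_2[G]\otimes_{\BZ_2}\BZ_2[\zeta_{2^n}],
$$
where $\gamma$ corresponds to a primitive $2^n$-th root of unity $\zeta_{2^n}$. Since $h$ is odd, $\BZ_2[G]$ is a product of unramified extensions of $\BZ_2$. Thus, for each primitive idempotent $e$ of $\BZ_2[G]$, the ring $eR$ is a discrete valuation ring with uniformizer $T$. Note also that $R/TR=\BF_2[G]$ has order $2^h$.

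\begin{prop}\label{prop4.1}
For $n>m$, we have $[V_n:Ru_n]\leq2^c$ and $\ord_2[E_n:C_n]\leq c$.
\end{prop}

\begin{proof}
The logarithm and the normal basis theorem give $U_n\otimes\BQ\cong\BQ_2[\CG_n]$. As $U_{n-1}$ is the kernel of $\tau-1$ on $U_n$, it follows that $V_n\otimes\BQ\cong R\otimes\BQ$. Hence $V_n\cong R\oplus D$ with $D$ finite, and $\tau-1$ embeds $D$ in the torsion subgroup of $U_n$.

Let $v\mid\fp$. Since $H_n/K$ is unramified outside $\fp$, Artin reciprocity shows that the global unit $-1$ is a norm from $H_{n,v}$ to $K_\fp=\BQ_2$. It is not a norm from $\BQ_2(\sqrt{-1})$, so $\sqrt{-1}\notin H_{n,v}$. The torsion subgroup of $U_n$ is therefore $\prod_{v\mid\fp}\{\pm1\}$. As $\Gamma$ fixes each $v$, we get $TD=0$ and $\#D\leq2^h$.

For each primitive idempotent $e$, it follows that $TeV_n\cong eR$, so the submodules of $TeV_n$ are totally ordered. By Theorem \ref{thm3.1}, $RTeu_n$ is not contained in $T^{2^m}eV_n$, and hence contains it. Summing over $e$ gives $Ru_n\supset T^{2^m}V_n$, whence
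$$
[V_n:Ru_n]\leq\#(R/T^{2^m}R)\cdot\#D\leq2^c.
$$

Now consider the natural map $(E_n/E_{n-1})\otimes\BZ_2\to V_n$. Both sides have $\BZ_2$-rank $d$, and the image contains $Ru_n$, so the kernel is torsion. If $\epsilon\in E_n$ represents a non-trivial torsion class, then $\epsilon^{\tau-1}$ is a root of unity other than $1$. So $\epsilon^{\tau-1}=-1$, and the image of $\epsilon$ in $U_n$ does not lie in $U_{n-1}$. The map is thus injective, and $(E_n/C_n)\otimes\BZ_2$ embeds in $V_n/Ru_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.1}]
For a finitely generated $\BZ_2$-module $Y$, let $r(Y)=\dim_{\BF_2}Y/2Y$ be its least number of generators. Let $\ov E_n$ be the closure of the image of $E_n$ in $U_n$, and let $\mathrm{Cl}_n$ be the $2$-part of the class group of $H_n$. We have exact sequences
\begin{gather*}
U_{n-1}/\ov E_{n-1}\longrightarrow U_n/\ov E_n\longrightarrow U_n/(U_{n-1}+\ov E_n)\longrightarrow0,\\
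U_n/\ov E_n\longrightarrow X(H_n)\longrightarrow\mathrm{Cl}_n\longrightarrow0,
\end{gather*}
the second by class field theory. The group $U_n/(U_{n-1}+\ov E_n)$ is a quotient of $V_n/Ru_n$. For $n>m$, Propositions \ref{prop4.1} and \ref{prop2.2} therefore give
$$
r(U_n/\ov E_n)\leq r(U_{n-1}/\ov E_{n-1})+c,\qquad \ord_2h_n\leq\ord_2h_{n-1}+c+1.
$$
Hence $r(X(H_n))=O(n)$.

Write $X=X(H_\infty)$. Since $M(H_n)$ is the largest abelian extension of $H_n$ in $M(H_\infty)$, we have
$$
X/(\gamma^{2^n}-1)X=\Gal(M(H_n)/H_\infty)\subset X(H_n).
$$
So the compact $\BF_2[[T]]$-module $Y=X/2X$ satisfies
$$
\dim_{\BF_2}Y/T^{2^n}Y\leq r(X(H_n))<2^n
$$
for large $n$. Thus $T^iY=T^{i+1}Y$ for some $i<2^n$, and Nakayama's lemma for compact modules gives $T^iY=0$. Hence $X/2X$ is finite, and $X$ is finitely generated over $\BZ_2$ by the same lemma.
\end{proof}

\medskip
\section{Proof of Corollary \ref{cor1.2}}

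The argument below is that of \cite[\S6]{CKL}, and goes back to Iwasawa \cite{Iw}. We may suppose that $J_\infty\neq H_\infty$. Let $\kappa$ generate $\Gal(J_\infty/H_\infty)$, and let $F$ be the largest abelian extension of $H_\infty$ in $M(J_\infty)$, so that
$$
\Gal(F/J_\infty)=X(J_\infty)/(\kappa-1)X(J_\infty).
$$
A prime of $K$ other than $\fp$ has an Artin symbol of infinite order in $G\times\Gamma$, and so lies below only finitely many primes of $H_\infty$. Hence only finitely many primes of $H_\infty$ not above $\fp$ ramify in $J_\infty$. Their inertia groups in $\Gal(F/H_\infty)$ have order $2$, and generate a finite subgroup whose fixed field lies in $M(H_\infty)$. By Theorem \ref{thm1.1}, $\Gal(F/H_\infty)$ is finitely generated over $\BZ_2$, and so $X(J_\infty)/(2,\kappa-1)X(J_\infty)$ is finite. Since $(\kappa-1)^2\equiv0\bmod2$, the group $X(J_\infty)/2X(J_\infty)$ is finite too, and Nakayama's lemma finishes the proof. \qed

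\begin{thebibliography}{CKL}

\bibitem[An]{An} B. Angl\`es, \emph{On the $p$-adic Leopoldt transform of a power series}, Acta Arith. 134 (2008); arXiv:0709.2838.

\bibitem[CKL]{CKL} J. Choi, Y. Kezuka and Y. Li, \emph{Analogues of Iwasawa's $\mu=0$ conjecture and the weak Leopoldt conjecture for a non-cyclotomic $\BZ_2$-extension}, Asian J. Math. 23 (2019); arXiv:1711.01697.

\bibitem[CW]{CW} J. Coates and A. Wiles, \emph{Kummer's criterion for Hurwitz numbers}, in: Algebraic Number Theory (Kyoto, 1976), Japan Soc. Promotion Sci., Tokyo, 1977, 9--23.

\bibitem[CM]{CM} V. Cri\c{s}an and K. M\"uller, \emph{The vanishing of the $\mu$-invariant for split prime $\BZ_p$-extensions over imaginary quadratic fields}, Asian J. Math. 24 (2020).

\bibitem[dS]{dS} E. de Shalit, \emph{Iwasawa Theory of Elliptic Curves with Complex Multiplication}, Perspectives in Mathematics 3, Academic Press, 1987.

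\bibitem[Gi]{Gi} R. Gillard, \emph{Fonctions $L$ $p$-adiques des corps quadratiques imaginaires et de leurs extensions ab\'eliennes}, J. reine angew. Math. 358 (1985), 76--91.

\bibitem[Ho]{Ho} K. Horie, \emph{Ideal class groups of Iwasawa-theoretical abelian extensions over the rational field}, J. London Math. Soc. (2) 66 (2002), 257--275.

\bibitem[Iw]{Iw} K. Iwasawa, \emph{On the $\mu$-invariants of $\BZ_\ell$-extensions}, in: Number Theory, Algebraic Geometry and Commutative Algebra, Kinokuniya, Tokyo, 1973, 1--11.

\bibitem[La]{La} S. Lang, \emph{Elliptic Functions}, 2nd ed., Graduate Texts in Mathematics 112, Springer, 1987.

\bibitem[OV]{OV} H. Oukhaba and S. Vigui\'e, \emph{On the $\mu$-invariant of Katz $p$-adic $L$ functions attached to imaginary quadratic fields}, Forum Math. 28 (2016); arXiv:1311.3565.

\bibitem[Rob]{Rob} G. Robert, \emph{Unit\'es elliptiques}, Bull. Soc. Math. France, M\'em. 36 (1973).

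\bibitem[Ros]{Ros} S. Rosenberg, \emph{On the Iwasawa invariants of the $\Gamma$-transform of a rational function}, J. Number Theory 109 (2004), 89--95.

\bibitem[Sch]{Sch} L. Schneps, \emph{On the $\mu$-invariant of $p$-adic $L$-functions attached to elliptic curves with complex multiplication}, J. Number Theory 25 (1987), 20--33.

\bibitem[Si]{Si} W. Sinnott, \emph{On the $\mu$-invariant of the $\Gamma$-transform of a rational function}, Invent. Math. 75 (1984), 273--282.

\end{thebibliography}

\end{document}
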